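\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fd}{\mathfrak d}
\newcommand{\CO}{\mathcal O}
\newcommand{\CW}{\mathcal W}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CE}{\mathcal E}
\newcommand{\CI}{\mathcal I}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CX}{\mathcal X}
\newcommand{\CP}{\mathcal P}
\newcommand{\CA}{\mathcal A}
\newcommand{\Int}{\mathsf{Int}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Gsc}{G_{\mathrm{sc}}}
\newcommand{\Gad}{G_{\mathrm{ad}}}
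\newcommand{\tbox}{\mathbin{\widetilde\boxtimes}}
\newcommand{\lbb}{[\![}
\newcommand{\rbb}{]\!]}
\newcommand{\lpp}{(\!(}
\newcommand{\rpp}{)\!)}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Rem}[Def]{Remark}
\newtheorem{Exp}[Def]{Example}
\numberwithin{equation}{section}

\title{'t Hooft lines as modules over the cotangent Yangian\\
and convergence of the spectral $R$-matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abedin and Niu attached to the cotangent algebra of a simple Lie algebra a Yangian with a
spectral $R$-matrix. They showed that its finite-dimensional smooth modules are the
equivariant coherent sheaves on the formal neighbourhood of one point of the affine
Grassmannian. We show that the same Yangian describes sheaves on the whole Grassmannian.

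We define \emph{integrable} modules by a condition on the square of the antipode. We prove
that the finitely generated ones are exactly the equivariant coherent sheaves of total
degree zero on products of affine Grassmannians, that is, configurations of Wilson--'t Hooft
lines in pure $\mathcal N=2$ gauge theory. Convolution is the derived integrable part of the
tensor product. On the integrable part the formal $R$-matrix sums to a rational function,
which is the factorization isomorphism. Its leading coefficient is the renormalized
$r$-matrix of Cautis and Williams. For finite-dimensional modules this was conjectured by
Abedin and Niu.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main results}

Let $\fg$ be a complex simple Lie algebra and $\fd=\fg\ltimes\fg^*$. Let $G$ be a connected
group with Lie algebra $\fg$, and let $\Gsc$ and $\Gad$ be its simply connected and adjoint
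forms. Put $\CO=\C\lbb t\rbb$.

Abedin and Niu \cite{AN} quantize $\fd[t]$ to a Hopf algebra $Y$, which is their
$Y^\circ_\hbar(\fd)$ at $\hbar=1$. They also construct a solution
$R(z)\in(Y\otimes Y)\lbb z^{-1}\rbb$ of the quantum Yang--Baxter equation. Their aim is to
understand how the two products on $G(\CO)$-equivariant coherent sheaves on the affine
Grassmannian $\Gr_G$, convolution and factorization, interact. They identify sheaves
supported at the base point with finite-dimensional $Y$-modules. For such sheaves they
conjecture that $R(z)$ computes the renormalized $r$-matrices of \cite{CW1}. Sheaves with
positive-dimensional support, the 't Hooft lines, are outside their framework.

We show that no larger algebra is needed. The 't Hooft lines are infinite-dimensional
$Y$-modules, and they can be recognized using the antipode $S$ and the Lie subalgebra
$\fg[t]\subset Y$.

\begin{Def}\label{def:intro}
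A $Y$-module is \emph{integrable} if each of its vectors generates a finite-dimensional
module over $S^{-2k}(\fg[t])$ for all sufficiently large $k$. The largest integrable
submodule of a module $M$ is denoted by $M^{\mathrm{int}}$.
\end{Def}

For a finite set $D\subset\C$, put $\CO_D=\prod_{a\in D}\C\lbb t-a\rbb$. Let $\Gr_{G,D}$ be
the product of the affine Grassmannians of $G$ at the points of $D$. Its components are
indexed by $\pi_1(G)^D$. Let $\Gr^0_{G,D}$ be the union of the components whose labels add
up to zero. A point of $\Gr_{G,D}$ defines a $G$-bundle on $\mathbb P^1$. The \emph{big cell}
$U\subset\Gr^0_{G,D}$ is the open set where this bundle is trivial.

\begin{Thm}[Theorem \ref{thm:class}]\label{thm:A}
The functor $\CM\mapsto\Gamma(U,\CM)$ is an equivalence
\[
\varinjlim_D\ \Coh^{\Gsc(\CO_D)}\big(\Gr^0_{\Gad,D}\big)\ \simeq\
\{\text{finitely generated integrable $Y$-modules}\}.
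\]
In particular, $\Coh^{\Gsc(\CO)}(\Gr_{\Gsc})$ is the category of finitely generated
integrable modules that are killed by $t^N\fg[t]$ for some $N$.
\end{Thm}

Definition \ref{def:intro} mentions neither points of $\C$ nor coweights. Both come out of
the classification.

Let $\Int_D(G)$ be the full subcategory of modules that correspond to
$\Coh^{G(\CO_D)}(\Gr^0_{G,D})$. We write $\CM,\CN$ for the sheaves corresponding to modules
$M,N$. A tensor product of integrable modules is usually not integrable, so we set
\[
M\circledast N:=(M\otimes N)^{\mathrm{int}}.
\]

\begin{Thm}[Theorem \ref{thm:conv}]\label{thm:B}
The product $\circledast$, with the associativity constraint of vector spaces, makes
$\Int_D(G)$ a monoidal category. Its right derived functor is convolution, and
\[
D^b\big(\Int_D(G)\big)\ \simeq\ D^b\Coh^{G(\CO_D)}\big(\Gr^0_{G,D}\big)
\]
as monoidal categories.
\end{Thm}

Let $M_z$ be the translate of $M$ by a variable $z$. It is a module over $Y[z]$, and we take
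integrable parts relative to $\C[z]$. Write $\check R(z)$ for $R(z)$ followed by the flip of
the two factors.

\begin{Thm}[Theorem \ref{thm:R}]\label{thm:C}
Let $M\in\Int_D(G)$ and $N\in\Int_{D'}(G)$, and put
$\delta(z)=\prod_{a\in D,\,a'\in D'}(z+a-a')$. On $M_z\circledast N$, the series
$\check R(z)$ is the expansion at $z=\infty$ of an isomorphism
\[
(M_z\circledast N)[\delta^{-1}]\ \xrightarrow{\ \sim\ }\ (N\circledast M_z)[\delta^{-1}].
\]
This isomorphism is the factorization isomorphism of the Beilinson--Drinfeld Grassmannian.
The same holds for complexes and the derived product.
\end{Thm}

\begin{Cor}[Corollary \ref{cor:ren}]\label{cor:D}
For all objects of $D^b\Coh^{\Gsc(\CO)}(\Gr_{\Gsc})$, the renormalized $r$-matrix of
Cautis and Williams is the leading coefficient of $\check R(z)$ at $z=0$. In particular,
Conjecture 1.6 of \cite{AN} holds.
\end{Cor}

Remark \ref{rem:spectator} explains how to reach the non-neutral components of $\Gr_G$.

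\subsection{Physical motivation and earlier work}

The category $D^b\Coh^{G(\CO)}(\Gr_G)$ models line operators in the holomorphic-topological
twist of pure $\mathcal N=2$ gauge theory \cite{Ka,CW1}. Its heart for the perverse
$t$-structure is the coherent Satake category \cite{AB,BFM,CW1}. The algebra $Y$ is built from
perturbative data alone, namely the formal neighbourhood of the base point. The theorems
above say that this algebra nevertheless determines the non-perturbative lines, together with
both of their products.

The algebra $Y$ and the series $R(z)$ are due to Abedin and Niu, who use the matched pairs of
Majid \cite{Ma}. The renormalized $r$-matrices are due to Cautis and Williams \cite{CW1}.

The closest earlier work on the restriction of sheaves to slices is that of Dumanski
\cite{D2}, who relates perverse coherent sheaves on $\Gr_G$ to Poisson sheaves on symplectic
singularities. The full faithfulness in Theorem \ref{thm:A} is in the same spirit. Dumanski
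\cite{D1} also relates global sections of convolution products to fusion products of
$\fg[t]$-modules.

Several standard ideas enter the proofs. The realization of slices inside the group of loops
at infinity is taken from \cite{KWWY}. The section $\theta$ below is a $\tau$-function in the
sense of \cite{SW}. Taking a maximal locally finite submodule, and deriving this operation,
is modelled on Zuckerman functors. That refactorization of rational loops solves the
Yang--Baxter equation is classical, see \cite{RV}. To our knowledge, the description of
't Hooft lines through the antipode and Theorems \ref{thm:B} and \ref{thm:C} are new.

\subsection{Outlook: theories with matter}

We treat pure gauge theory only. For a theory with matter $V$, the category of line operators
is defined in \cite{CW2}, and \cite{AN} associates to it the Yangian of $\fg\ltimes V[-1]$. We
expect analogous results there. They would require a comparison of the two constructions by
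Koszul duality, which we do not carry out.

\subsection{Structure of the paper}

Section \ref{sec:yangian} writes $Y$ in terms of a loop group and computes the square of its
antipode. Section \ref{sec:class} classifies integrable modules. Section \ref{sec:conv}
compares tensor product with convolution. Section \ref{sec:R} sums the $R$-matrix and proves
the conjecture.

\section{The Yangian and its antipode}\label{sec:yangian}

In this section we recall $Y$ and $R(z)$ in a form suited to geometry. The one new statement
is Proposition \ref{prop:S2}.

\subsection{The Hopf algebra}

Let $\kappa$ be the Killing form, and let $\res$ denote the coefficient of $t^{-1}$. Put
\[
H=\fg\lpp t^{-1}\rpp,\qquad H_+=\fg[t],\qquad H_-=t^{-1}\fg\lbb t^{-1}\rbb,
\]
with projections $\pi_\pm\colon H\to H_\pm$. Let $\CW=\exp(H_-)$ be the pro-unipotent group
scheme of loops in $G\lbb t^{-1}\rbb$ that equal $1$ at $t=\infty$. It depends only on $\fg$.
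Formulas involving $g\in\CW$ hold for points with values in any commutative algebra.

Fix a basis $I_a$ of $\fg$. Let $I^a_n(g)$ be the coefficient of $I_at^{-n-1}$ in $\log g$.
These functions identify $\C[\CW]$ with the symmetric algebra of $\fg^*[t]$. Each
$x\in\fg[t]$ defines a vector field on $\CW$ and an element $\phi(x)\in\C[\CW]\otimes\fg[t]$ by
\begin{equation}\label{eq:xi}
\xi_x(g)=g\cdot\pi_-(\Ad_g^{-1}x),\qquad \phi(x)(g)=\pi_+(\Ad_g^{-1}x).
\end{equation}
The algebra $Y$ is the smash product of $\C[\CW]$ and $U(\fg[t])$, with $[x,f]=-\xi_xf$. Its
coproduct and antipode are
\begin{equation}\label{eq:hopf}
\begin{aligned}
(\Delta f)(g,h)&=f(gh), &\qquad \Delta x&=x\otimes1+\phi(x),\\
(Sf)(g)&=f(g^{-1}), & Sx&=-\textstyle\sum_i S(f_i)\,x_i,
\end{aligned}
\end{equation}
where $\phi(x)=\sum_i f_i\otimes x_i$. These are the formulas of \cite[Section 3]{AN} at
$\hbar=1$. In the notation used there, $x\rhd g=\xi_x(g)$ and $x\lhd g=\phi(x)(g)$.

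Translation is the homomorphism $\tau_z\colon Y\to Y[z]$ given by
\[
(\tau_zx)(t)=x(t+z),\qquad (\tau_zf)(g)=f\big(g(t-z)\big).
\]
For a $Y$-module $M$, let $M_z$ be $M[z]$ with $Y$ acting through $\tau_z$.

\subsection{The spectral $R$-matrix}

Following \cite[Section 4]{AN}, put
\begin{equation}\label{eq:Rs}
R_s(z)=\exp\Big(\sum_a\sum_{i,j\ge0}(-1)^i\binom{i+j}{i}
\frac{I^a_i\otimes I_at^j}{z^{i+j+1}}\Big),\qquad
R(z)=R_s^{21}(-z)\,R_s(z)^{-1}.
\end{equation}
At $z=\infty$ we have the expansion
$-(t-z)^{-i-1}=\sum_j(-1)^i\binom{i+j}{i}t^jz^{-i-j-1}$. So $R_s(z)$, regarded as a function on
$\CW$ with values in $U(\fg[t])\lbb z^{-1}\rbb$, is
\begin{equation}\label{eq:Rsgeom}
R_s(z)(g)=\exp\big(-(\log g)(t-z)\big)=g(t-z)^{-1}.
\end{equation}
Abedin and Niu also define a meromorphic coproduct $\Delta_z$, dual to the vertex operators
of the affine vertex algebra. They prove
\begin{equation}\label{eq:Dz}
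R_s(z)^{-1}\cdot(\tau_z\otimes1)\Delta(\,\cdot\,)\cdot R_s(z)=\Delta_z(\,\cdot\,).
\end{equation}
We use \eqref{eq:Dz} only to interpret $\Delta_z$, in Theorem \ref{thm:R}(2).

\subsection{The square of the antipode}

For $x\in\fg[t]$ define $c(x)\in\C[\CW]$ by
\[
c(x)(g)=\res\,\kappa\big(x,\partial_tg\cdot g^{-1}\big).
\]
The map $g\mapsto\partial_tg\cdot g^{-1}$ is an isomorphism $\CW\to t^{-1}H_-$. Hence
\emph{the functions $c(x)$ generate the algebra $\C[\CW]$}.

\begin{Lem}\label{lem:trace}
For $g\in\CW$ and $x\in\fg[t]$, the operator $\pi_+\,\ad_x\,\Ad_g\,\pi_-\,\Ad_g^{-1}$ on $H_+$
has finite rank, and its trace is $c(x)(g)$.
\end{Lem}

\begin{proof}
The image consists of polynomials of degree less than $\deg x$, so the rank is finite.

Write $g(t)$ for $\Ad_g\in\End(\fg)\lbb t^{-1}\rbb$. The projection $\pi_-$ is given by
$(\pi_-y)(t)=\res_u\,y(u)/(t-u)$, expanded in powers of $u/t$, and it kills $H_+$. So for
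$y\in H_+$,
\[
(\Ad_g\,\pi_-\,\Ad_g^{-1}y)(t)=\res_u\,K(t,u)\,y(u),\qquad
K(t,u)=\frac{g(t)g(u)^{-1}-1}{t-u}.
\]
The kernel $K$ lies in $t^{-1}u^{-1}\End(\fg)\lbb t^{-1},u^{-1}\rbb$, and
$K(t,t)=\ad(\partial_tg\cdot g^{-1})$. The trace in question is the sum over $j\ge0$ of the
traces of the coefficients of $t^ju^{-j-1}$ in $\ad_{x(t)}K(t,u)$. This sum is
$\res\,\tr\big(\ad_{x(t)}K(t,t)\big)=c(x)(g)$.
\end{proof}

\begin{Prop}\label{prop:S2}
We have $S^2f=f$ for $f\in\C[\CW]$, and $S^2x=x-c(x)$ for $x\in\fg[t]$. Thus $S$ is
invertible, and $\sigma:=S^{-2}$ satisfies $\sigma^k(x)=x+k\,c(x)$.
\end{Prop}

\begin{proof}
The first formula is clear. Let $\{x_i\}$ be a basis of $\fg[t]$. Let $f_i(g)$ be the
$x_i$-coordinate of $\pi_+\tilde x$, where $\tilde x=\Ad_g^{-1}x$. Put
$y_i(g)=\pi_+\Ad_gx_i$, regarded as an element of $\C[\CW]\cdot\fg[t]\subset Y$ with the
functions on the left. By \eqref{eq:hopf} we have $Sx_i=-y_i$, and therefore
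\[
S^2x=-\sum_i S(x_i)f_i=\sum_i y_if_i=\sum_if_iy_i-\sum_i\xi_{y_i}f_i .
\]
The first sum on the right is $\pi_+\Ad_g\pi_+\Ad_g^{-1}x$. This equals $x$, because $\Ad_g$
preserves $H_-$.

At a point $g$, the vector $\xi_{y_i}$ is $g\eta_i$ with
$\eta_i=-\Ad_g^{-1}\pi_-\Ad_gx_i$. The derivative of $\tilde x$ along this vector is
$[\tilde x,\eta_i]$. So by Lemma \ref{lem:trace}, applied to $g^{-1}$ and $\pi_+\tilde x$,
\[
-\sum_i(\xi_{y_i}f_i)(g)=\tr\big(\pi_+\,\ad_{\tilde x}\,\Ad_g^{-1}\pi_-\Ad_g\big)
=-\res\,\kappa(\pi_+\tilde x,\,g^{-1}\partial_tg)=-c(x)(g).
\]
Here $\pi_-\tilde x$ contributes neither to the trace nor to the residue.
\end{proof}

\subsection{Integrable modules}

We need Definition \ref{def:intro} in families as well. From now on $B$ denotes either $\C$
or $\C[z]$.

\begin{Def}
Let $M$ be a module over $Y\otimes B$. A vector is \emph{$k$-finite} if it lies in a finitely
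generated $B$-submodule that is stable under $\sigma^k(\fg[t])$. The module is
\emph{integrable} if each vector is $k$-finite for all sufficiently large $k$.
\end{Def}

Submodules, quotients and sums of integrable modules are integrable. Hence every module $M$
has a largest integrable submodule $M^{\mathrm{int}}$.

\section{Integrable modules and the affine Grassmannian}\label{sec:class}

In this section we prove Theorem \ref{thm:A}. There are two geometric inputs. The
automorphism $\sigma$ is tensor product with the determinant line bundle, and a locally
finite section on the big cell has no poles.

\subsection{The big cell and the determinant line bundle}

Let $p\in B[t]$ be monic. Consider $\Gad$-bundles $E$ on $\A^1_B$ that are trivialized away
from $p=0$. Let $\Lambda$ be the module of sections of $\ad E$, viewed inside $H$ by expansion
at infinity. The trivialization extends $E$ to $\mathbb P^1$, so $E$ has a degree in
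$\pi_1(\Gad)$. Let $\Gr^p$ be the $B$-scheme of such bundles of degree zero with
\[
p\,\fg[t]\subset\Lambda\subset p^{-1}\fg[t].
\]
We use the following standard facts, see \cite{Zhu}.
\begin{itemize}
\item The map $E\mapsto\Lambda/p\fg[t]$ is a closed embedding of $\Gr^p$ into the Grassmannian
of half-dimensional subspaces of $p^{-1}\fg[t]/p\fg[t]$.
\item For $B=\C$, the ind-scheme $\Gr^0_{\Gad,D}$ is the union of the $\Gr^p$ over all $p$ with
roots in $D$. For any $G$, the ind-scheme $\Gr^0_{G,D}$ is a union of some of its components.
\end{itemize}
Coherent sheaves on these ind-schemes are always supported on subschemes of finite type.

The group scheme $\Gsc(B[t]/p^2)$ acts on $\Gr^p$ and on the ample line bundle
$\CL=\det(\Lambda/p\fg[t])^{-1}$. Let $\theta$ be the section of $\CL$ given by the determinant
of
\[
\pi_+\colon\Lambda/p\fg[t]\longrightarrow\fg[t]/p\fg[t].
\]
Let $U^p\subset\Gr^p$ be the open set where $\theta\neq0$. We drop $p$ from the notation when
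its value does not matter.

\begin{Lem}\label{lem:cell}
\begin{enumerate}
\item The map $g\mapsto\Lambda=\Ad_g\,\fg[t]$ identifies $U^p$ with the closed subscheme of
$\CW\times\mathrm{Spec}\,B$ on which $p\Ad_g$ and $p\Ad_g^{-1}$ are polynomial in $t$. On
$U^p$, an element $x\in\fg[t]$ generates the vector field $\xi_x$.
\item On $U^p$ we have $x\cdot\theta=c(x)\,\theta$.
\item For $B=\C$, every orbit of $\Gsc(\C[t]/p^2)$ in $\Gr^p$ meets $U^p$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The section $\theta$ is invertible exactly when $\Lambda$ is complementary to $H_-$. In
that case each $y\in\fg$ has a unique lift $\hat y\in\Lambda\cap(y+H_-)$. By uniqueness,
$y\mapsto\hat y$ is a homomorphism of Lie algebras. Hence $\hat y=\Ad_gy$ for a unique
$g\in\CW$. We have $\Ad_g\fg[t]\subset\Lambda$, and both are complementary to $H_-$, so they
are equal. The bounds on $\Lambda$ say that $p\Ad_g^{\pm1}$ are polynomial.

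Conversely, such a $g$ is a loop in $\Gad$ that is regular away from $p=0$. It defines a point
of $\Gr^p$ whose bundle is trivial on $\mathbb P^1$. Finally, for $\varepsilon^2=0$,
\begin{equation}\label{eq:dress}
(1+\varepsilon x)\,g=\big(g+\varepsilon\,\xi_x(g)\big)\big(1+\varepsilon\,\phi(x)(g)\big),
\end{equation}
which gives the vector field.

(2) The inverse of $\pi_+\colon\Lambda\to H_+$ is $s=1-\Ad_g\pi_-\Ad_g^{-1}$. By the definition
of the action on $\CL$, the function $(x\cdot\theta)/\theta$ is minus the trace of
$\pi_+\,\ad_x\,s$ on $\fg[t]/p\fg[t]$. The operator $\ad_x$ has trace zero on this space. The
operator $\Ad_g\pi_-\Ad_g^{-1}$ kills $p\fg[t]$, so the remaining trace can be computed on
$H_+$. Now apply Lemma \ref{lem:trace}.

(3) An orbit is a product of Schubert cells, labelled by dominant coweights $\lambda_a$ at the
roots $a$ of $p$. The sum $\sum\lambda_a$ lies in the coroot lattice. So the representation
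$\bigotimes_aV(\lambda_a)$ of the Langlands dual Lie algebra has a weight equal to zero. Choose
weights $\nu_a$ of $V(\lambda_a)$ with $\sum\nu_a=0$. The loop $\prod_a(t-a)^{\nu_a}$ lies in
$\CW$ and in the closure of the orbit. As $U^p$ is open, it meets the orbit.
\end{proof}

Let $\CM$ be an equivariant coherent sheaf on $\Gr^p$. By part (1), the functions on $\CW$ and
the Lie algebra $\fg[t]$ make $M=\Gamma(U,\CM)$ a $Y$-module. By part (2) and Proposition
\ref{prop:S2}, the action on sections of $\CM\otimes\CL^k$ is
\begin{equation}\label{eq:twist}
x\cdot(v\,\theta^k)=\big(\sigma^k(x)\,v\big)\,\theta^k,\qquad v\in M.
\end{equation}

\subsection{Locally finite sections extend}

\begin{Lem}\label{lem:ext}
Let $X$ be a proper $B$-scheme with an action of $\Gsc(B[t]/q)$, where $q$ is monic and
divisible by $p^2$. Let $m_1,\dots,m_n\colon X\to\Gr^p$ be equivariant maps, and put
$V=\bigcap_im_i^{-1}(U)$. Let $\CE$ be an equivariant coherent sheaf on $X$.

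Then restriction $\Gamma(X,\CE)\to\Gamma(V,\CE)$ is injective. Its image consists of the
sections that lie in a $\fg[t]$-stable finitely generated $B$-submodule.
\end{Lem}

\begin{proof}
We first show that a coherent sheaf $\CA$ on $X$ with a compatible $\fg[t]$-action is zero if
it vanishes on $V$. The annihilator of $\CA$ is stable under the vector fields coming from
$\fg[t]$. On a closed fibre over $B$, the acting group is connected and its Lie algebra is a
quotient of $\fg[t]$. So the support of $\CA$ meets the fibre in a union of orbits. An orbit
is irreducible, and by Lemma \ref{lem:cell}(3) it meets each open set $m_i^{-1}(U)$. Hence it
meets $V$. The support is therefore empty.

Let $j\colon V\to X$ be the inclusion. The kernel of $\CE\to j_*j^*\CE$ is such a sheaf, so it
is zero. Next let $A\subset\Gamma(V,\CE)$ be a $\fg[t]$-stable finitely generated $B$-module.
The subsheaf of $j_*j^*\CE/\CE$ generated by $A$ is again such a sheaf, so it is zero. Thus
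$A\subset\Gamma(X,\CE)$. Conversely, $\Gamma(X,\CE)$ is stable under $\fg[t]$, and it is
finitely generated over $B$ because $X$ is proper.
\end{proof}

\subsection{Classification}

\begin{Thm}\label{thm:class}
The functor $\Gamma(U,-)$ is an exact equivalence from
$\varinjlim_D\Coh^{\Gsc(\CO_D)}(\Gr^0_{\Gad,D})$ to the category of finitely generated
integrable $Y$-modules. A module comes from a given set $D$ if and only if it is killed by
$p\,\fg[t]$ for some monic $p$ with roots in $D$.
\end{Thm}

\begin{proof}
\emph{Step 1: the functor.} Let $\CM$ be supported on $\Gr^p$. The scheme $U^p$ is affine and
closed in $\CW$. So the functor is exact, and $M=\Gamma(U,\CM)$ is finitely generated over
$\C[\CW]$. Moreover $M$ is the increasing union of the finite-dimensional spaces
$\theta^{-k}\Gamma(\CM\otimes\CL^k)$. By \eqref{eq:twist}, the $k$-th space is stable under
$\sigma^k(\fg[t])$. Hence $M$ is integrable. The action of $\Gsc(\CO_D)$ on $\CM$ factors
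through a quotient of finite type, so $M$ is killed by an ideal of the stated form.

\emph{Step 2: full faithfulness.} A homomorphism of $Y$-modules $M\to N$ is a
$\fg[t]$-invariant section of $\mathcal{H}om(\CM,\CN)$ over $U$. By Lemma \ref{lem:ext} it
extends uniquely to a $\fg[t]$-invariant global section. That section is invariant under
$\Gsc(\CO_D)$, which acts through a connected group.

\emph{Step 3: a finitely generated integrable module $M$ is killed by some $p\,\fg[t]$.}
Every ideal of finite codimension in $\fg[t]$ has the form $p\,\fg[t]$. A finite-dimensional
subspace $A'\subset M$ consists of $l$-finite and $(l+1)$-finite vectors for large $l$. So
there is a monic $p'$ such that $\sigma^l(p'x)$ and $\sigma^{l+1}(p'x)$ kill $A'$ for all
$x\in\fg[t]$. Taking the difference, we find
\begin{equation}\label{eq:kill}
c(p'x)\,A'=0\quad\text{and}\quad(p'x)\,A'=0\qquad\text{for all }x\in\fg[t].
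\end{equation}

Choose $k$ and a finite-dimensional generating subspace $A\subset M$ that is stable under
$\sigma^k(\fg[t])$. Since $Y=\C[\CW]\cdot\sigma^k(U(\fg[t]))$, we have $M=\C[\CW]\,A$. Thus $A$
and $M$ have the same annihilator $I$ in $\C[\CW]$. This ideal is stable under all $\xi_x$.

Apply \eqref{eq:kill} to $A$. The functions $c(x)$ generate $\C[\CW]$, so $\C[\CW]/I$ is
generated by finitely many functions $f_1,\dots,f_r$. Now apply \eqref{eq:kill} to
$A+\sum_if_iA$, and call the resulting polynomial $p$. Then $\xi_{px}f_i=-[px,f_i]$ kills $A$,
so it lies in $I$. Hence $\xi_{px}$ acts by zero on $\C[\CW]/I$. So $px$ commutes with
$\C[\CW]$ on $M$. Since $px$ kills $A$, it kills $M$.

\emph{Step 4: essential surjectivity.} Let $p$ be any monic polynomial such that $p\,\fg[t]$
kills $M$, and keep $A$, $k$ and $I$ as above. All the vector fields $\xi_{px}$ vanish on
$Z=\mathrm{Spec}(\C[\CW]/I)$. By \eqref{eq:xi}, this says that $p\Ad_g^{-1}$ is polynomial on
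$Z$. The same holds for $p\Ad_g$, which is its transpose with respect to $\kappa$. So
$Z\subset U^p$.

On $U^p$ the poles of $\partial_tg\cdot g^{-1}$ are bounded by $p^3$, so $c(p^3x)$ vanishes
there. Therefore $A$, with the action through $\sigma^k$, is a module over $\fg[t]/p^3\fg[t]$.
This Lie algebra is perfect, so its radical acts nilpotently. Hence $A$ integrates to an
algebraic representation of $\Gsc(\C[t]/p^3)$.

Put $\CE=A\otimes\CL^{-k}$ on $\Gr^p$. By \eqref{eq:twist}, the map
$a\otimes f\theta^{-k}\mapsto fa$ is a surjection of $Y$-modules $\Gamma(U,\CE)\to M$. Let
$\CE'\subset\CE$ be the subsheaf of sections whose restriction to $U$ lies in the kernel. It
is coherent and stable under $\fg[t]$. The subspaces
$\Gamma(\CE'\otimes\CL^n)\subset\Gamma(\CE\otimes\CL^n)$ are stable under the Lie algebra,
hence under the group, and they generate $\CE'\otimes\CL^n$ for large $n$. So $\CE'$ is
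equivariant, and $M=\Gamma(U,\CE/\CE')$.
\end{proof}

For $D=\{0\}$ we have $\Gr^0_{\Gad,D}=\Gr_{\Gsc}$. This gives the last statement of Theorem
\ref{thm:A}.

\begin{Rem}
The finite-dimensional objects of $\Int_{\{0\}}(G)$ are the sheaves supported at the base
point. They form the category of \cite[Proposition 1.2]{AN}.

Since $U$ meets every orbit, the conditions defining the perverse $t$-structure can be checked
on $U$. So the coherent Satake category of $\Gsc$ is a category of complexes of integrable
modules.
\end{Rem}

\section{Tensor product and convolution}\label{sec:conv}

In this section we prove Theorem \ref{thm:B}. The tensor product of modules is the space of
sections on an affine open subset of the convolution space. Passing to the integrable part
removes the sections with poles along the boundary.

\subsection{The integrable part of a tensor product}

We allow translated factors, since they are needed in Section \ref{sec:R}. Take objects of
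$\Int_{D_1}(G),\dots,\Int_{D_n}(G)$. If $B=\C[z]$, replace each of them either by its translate
by $z$ or by its extension of scalars. Call the resulting modules $M_1,\dots,M_n$. The sheaf
$\CM_i$ lives on the Grassmannian at $D_i+z$ or at $D_i$. Let $X_i$ be a stable closed
subscheme of finite type on which it is supported.

Let $\CX$ be the convolution space of chains
$E_0\dashrightarrow E_1\dashrightarrow\dots\dashrightarrow E_n$ of $G$-bundles on $\A^1_B$.
Here $E_0$ is trivial, and the $i$-th arrow is a modification with relative position in $X_i$.
The space $\CX$ is proper over $B$ and carries the twisted product
$\CE=\CM_1\tbox\cdots\tbox\CM_n$. The bundles $E_i$ define equivariant maps
$m_i\colon\CX\to\Gr^p$ for a suitable $p$. Put $m=m_n$. Convolution is
\[
\CM_1*\dots*\CM_n=Rm_*\CE .
\]
We write $m_*$ for the underived direct image.

\begin{Prop}\label{prop:tensor}
Let $V=\bigcap_im_i^{-1}(U)$. Then $\Gamma(V,\CE)=M_1\otimes_B\dots\otimes_BM_n$ as
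$Y$-modules. Restriction from $m^{-1}(U)$ to $V$ identifies
\[
\Gamma(U,m_*\CE)=(M_1\otimes_B\dots\otimes_BM_n)^{\mathrm{int}}.
\]
\end{Prop}

\begin{proof}
On $m_1^{-1}(U)$, the bundle $E_1$ is trivialized on all of $\mathbb P^1$ by a loop
$g_1\in X_1\cap U$. Relative to this trivialization, $E_2$ is a point of $X_2$, and $m_2$ lands
in $U$ exactly when this point does. Continuing in this way,
\[
V=\prod_i(X_i\cap U),\qquad m_i=g_1\cdots g_i,\qquad \CE|_V=\boxtimes_i\,\CM_i|_{X_i\cap U}.
\]
A function $f$ on $\CW$ acts through $f(g_1\cdots g_n)$. By \eqref{eq:dress}, an element
$x\in\fg[t]$ moves $g_1$ by $\xi_x$ and changes the trivialization of $E_1$ by $\phi(x)(g_1)$.
So it acts by $x$ on the first factor and by $\phi(x)(g_1)$ on the remaining ones. This is the
coproduct \eqref{eq:hopf}.

The section $m^*\theta$ trivializes $m^*\CL$ on $V$, and \eqref{eq:twist} holds for it. Apply
Lemma \ref{lem:ext} to $\CE\otimes m^*\CL^k$. It shows that the $k$-finite vectors of the
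tensor product are exactly
\[
(m^*\theta)^{-k}\,\Gamma(\CX,\CE\otimes m^*\CL^k).
\]
These spaces increase with $k$, and their union is $\Gamma(m^{-1}(U),\CE)$. This union is a
$Y$-submodule. It is therefore the largest integrable one.
\end{proof}

The proposition extends to filtered unions of objects, that is, to the Grothendieck categories
$\Ind\,\Int_D(G)$.

\subsection{The derived product}

\begin{Lem}\label{lem:acyclic}
Let $\CI$ be the sheaf of an injective object of $\Ind\,\Int_{D'}(G)$. Then
$R^im_*(\CM\tbox\CI)=0$ for every $\CM$ and every $i>0$. This remains true if either factor is
translated by $z$.
\end{Lem}

\begin{proof}
Let $\CN\subset\CI$ be a coherent subobject supported on $X'$. Put $W'=X'\cap U$ and
$K=G(\CO_{D'})$. The action map $a\colon K\times W'\to X'$ is affine and flat. It is surjective
by Lemma \ref{lem:cell}(3). So $\CJ=a_*a^*\CN$ is an equivariant quasi-coherent sheaf that
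contains $\CN$.

Let $X$ be the support of $\CM$. Let $\CP\to X$ be the $K$-torsor of trivializations of $E_1$
on the formal neighbourhood of $D'$. Then $\CM\tbox\CJ$ is the direct image of a
quasi-coherent sheaf along an affine map $b\colon\CP\times W'\to\CX$.

We claim that $m\circ b$ is affine as well. A point of $W'$ is an actual loop $g$. So a point of
$\CP\times W'$ amounts to the following data: the bundle $E_2$, a trivialization of $E_2$ on the
formal neighbourhood of $D'$, and the loop $g\in W'$. These data are subject to the closed
condition that the modification of $E_2$ by $g^{-1}$ lies in $X$. Such data form an affine
scheme over the Grassmannian of $E_2$, which proves the claim. Hence
$R^im_*(\CM\tbox\CJ)=0$ for $i>0$.

Since $\CI$ is injective, the inclusion $\CN\to\CI$ factors through $\CJ$. So it induces zero on
$R^im_*(\CM\tbox-)$ for $i>0$. This functor commutes with filtered unions, and the lemma
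follows. The argument is unchanged if $D$ or $D'$ is translated by $z$.
\end{proof}

\begin{Thm}\label{thm:conv}
\begin{enumerate}
\item The category $\Int_D(G)$ is closed under $\circledast$. Inside $M\otimes N\otimes L$ we
have
\[
(M\circledast N)\circledast L=(M\otimes N\otimes L)^{\mathrm{int}}
=M\circledast(N\circledast L).
\]
\item The $i$-th right derived functor of $M\circledast-$ on $\Ind\,\Int_D(G)$ sends $N$ to
$\Gamma\big(U,H^i(\CM*\CN)\big)$.
\item The functor $\Gamma(U,-)$ is a monoidal equivalence from
$D^b\Coh^{G(\CO_D)}(\Gr^0_{G,D})$, with convolution, to $D^b(\Int_D(G))$, with the derived
product $\circledast$.
\end{enumerate}
\end{Thm}

\begin{proof}
(1) By Proposition \ref{prop:tensor}, the module $M\circledast N$ corresponds to the coherent
sheaf $m_*(\CM\tbox\CN)$. Let $\CE$ be the triple twisted product. By flat base change, both
iterated products correspond to $m_*\CE$. This identification is the associativity constraint
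of convolution in degree zero.

The embedding of $(M\circledast N)\circledast L$ into $M\otimes N\otimes L$ restricts a section
of $\CE$ from $m_3^{-1}(U)$ to its intersection with $m_2^{-1}(U)$, and then to $V$. The
embedding of $M\circledast(N\circledast L)$ restricts it to the intersection with
$m_1^{-1}(U)$, and then to $V$. So the two embeddings agree. Their image is the integrable
part, by Proposition \ref{prop:tensor}.

(2) The twisted product is exact in each variable. So the functors $R^im_*(\CM\tbox-)$ form a
$\delta$-functor. It is universal by Lemma \ref{lem:acyclic}.

(3) Let $\mathsf A$ be the class of objects $\CI$ of the ind-category for which $\CM*\CI$ is
concentrated in degree zero for all $\CM$. It contains the unit, and it contains the injectives
by Lemma \ref{lem:acyclic}. It is closed under $\circledast$, because
$\CM*(\CI*\CJ)=(\CM*\CI)*\CJ$.

The bounded below derived category is the localization of $K^+(\mathsf A)$ at
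quasi-isomorphisms. On $K^+(\mathsf A)$, both convolution and the derived product are computed
term by term by $\circledast$. Their associativity constraints agree by (1). Since $m$ is
proper, convolution preserves bounded complexes with coherent cohomology.
\end{proof}

\begin{Exp}
Let $G=\Gsc$ and $D=\{0\}$, and let $W^\lambda=\overline{\Gr}{}^\lambda\cap U$. The structure
sheaf of the Schubert variety corresponds to the module $\C[W^\lambda]$. The convolution map is
proper and birational onto $\overline{\Gr}{}^{\lambda+\nu}$, which is normal. Hence
\[
\C[W^\lambda]\circledast\C[W^\nu]=\C[W^{\lambda+\nu}]\ \subset\ \C[W^\lambda]\otimes\C[W^\nu].
\]
Here the inclusion is pullback along the multiplication of loops.
\end{Exp}

\section{The quantum $R$-matrix}\label{sec:R}

In this section we prove Theorem \ref{thm:C} and Corollary \ref{cor:D}. When two lines are at
distinct points, their product has three natural charts. One comes from each order of
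convolution, and one from the external product. We show that $R_s(z)$ and $R_s^{21}(-z)$ are
the Taylor series at $z=\infty$ of the transition maps between these charts.

\subsection{The factorization isomorphism}

Let $M\in\Int_D(G)$ and $N\in\Int_{D'}(G)$, with sheaves supported on $X$ and $X'$. Put
$W=X\cap U$ and $W'=X'\cap U$. Let $\Sigma\subset\A^1$ be the set of $z$ with
$\delta(z)\neq0$, that is, where $D+z$ and $D'$ are disjoint.

The complexes $\CM_z*\CN$ and $\CN*\CM_z$ live on the Beilinson--Drinfeld Grassmannian over
$\A^1$. Over $\Sigma$, this Grassmannian is $\Gr_{G,D}\times\Gr_{G,D'}\times\Sigma$, and both
convolution maps are isomorphisms onto $X\times X'\times\Sigma$. Both complexes then become
$\CM\boxtimes\CN\boxtimes\CO_\Sigma$. The resulting isomorphism
\[
\iota\colon(\CM_z*\CN)|_\Sigma\ \xrightarrow{\ \sim\ }\ (\CN*\CM_z)|_\Sigma
\]
is the \emph{factorization isomorphism}. It is natural in $M$ and $N$.

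We need it in coordinates. The chart of Proposition \ref{prop:tensor} for $\CM_z\tbox\CN$ sends
$(g,h)\in W\times W'$ to the loop $g(t-z)h(t)$. For $z\in\Sigma$, the loop $h$ is regular at
$D+z$, and $\gamma=g(t-z)$ is regular at $D'$. So this chart is the open embedding
\begin{equation}\label{eq:alpha}
\alpha\colon W\times W'\times\Sigma\to X\times X'\times\Sigma,\qquad
\alpha(g,h,z)=(g,\ \gamma\cdot h,\ z),\qquad\gamma=g(t-z)\in G(\CO_{D'}).
\end{equation}
The pullback $\alpha^*(\CM\boxtimes\CN)$ is identified with the twisted product by the action of
$\gamma^{-1}$ on $\CN$. Similarly, the chart for $\CN\tbox\CM_z$ is
\begin{equation}\label{eq:alphap}
\alpha'(g,h,z)=(\gamma'\cdot g,\ h,\ z),\qquad\gamma'=h(t+z)\in G(\CO_D),
\end{equation}
and the sheaves are identified by the action of $\gamma'^{-1}$ on $\CM$.

\subsection{Convergence}

\begin{Thm}\label{thm:R}
Let $v\in M_z\circledast N\subset(M\otimes N)[z]$.
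\begin{enumerate}
\item The series $\check R(z)v\in(N\otimes M)\lpp z^{-1}\rpp$ is the expansion at $z=\infty$ of
$\iota(v)\in(N\circledast M_z)[\delta^{-1}]$.
\item The series $R_s(z)^{-1}v$ is the expansion at $z=\infty$ of the section of
$\CM\boxtimes\CN$ determined by $v$. The algebra $Y$ acts on these expansions through
$\Delta_z$.
\item Let $M$ and $N$ be bounded complexes, with injective resolutions $I$ and $J$. Then
$\Gamma(U,-)$ takes $\CM_z*\CN$ to $I_z\circledast J$, takes $\CN*\CM_z$ to $J\circledast I_z$,
and takes $\iota$ to the chain map $\check R(z)$.
\end{enumerate}
\end{Thm}

\begin{proof}
Put $u=z^{-1}$ and $\overline\Sigma=\Sigma\cup\{\infty\}$. The loops $g$ and $h$ are rational and
equal $1$ at infinity. Hence $\gamma$ and $\gamma'$ extend regularly to $\overline\Sigma$, and
they equal $1$ at $u=0$.

So $\alpha$ is the restriction of an automorphism of $W\times X'\times\overline\Sigma$, and
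$\alpha'$ is the restriction of an automorphism of $X\times W'\times\overline\Sigma$. Both
automorphisms are the identity over $u=0$. Let $\Omega$ be the intersection of
$W\times W'\times\overline\Sigma$ with its images under $\alpha$ and $\alpha'$. It is an open
neighbourhood of $W\times W'\times\{\infty\}$. Over $\Sigma$, it lies in the big cell of the
Beilinson--Drinfeld Grassmannian, because the image of $\alpha$ does.

By Proposition \ref{prop:tensor}, the vector $v$ is a section of $m_*(\CM_z\tbox\CN)$ on the
whole big cell. It therefore gives a section $s$ of $\CM\boxtimes\CN\boxtimes\CO_\Sigma$ on
$\Omega|_\Sigma$. This section has a pole of finite order along $u=0$. As $W\times W'$ is
affine, $s$ has an expansion
\[
\hat s\in(M\otimes N)\lpp u\rpp .
\]
By the definition of $\iota$, the vectors $v$ and $\iota(v)$ are the pullbacks of $s$ to the
charts \eqref{eq:alpha} and \eqref{eq:alphap}.

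In the first chart, $v(g,h)=\gamma^{-1}s(g,\gamma h)$. The right side is the action of
$\gamma^{-1}$ on sections of $\CN$, with $g\in W$ as a parameter. In the formal neighbourhood of
$u=0$ we have $\gamma^{-1}=\exp(\eta)$, where
\[
\eta=-(\log g)(t-z)\in u\,\big(\C[W]\otimes\fg[t]\big)\lbb u\rbb .
\]
By Taylor's formula, $\gamma^{-1}$ acts on $(M\otimes N)\lpp u\rpp$ as the exponential of the
operator $\eta$. By \eqref{eq:Rsgeom}, this exponential is $R_s(z)$. So $v=R_s(z)\,\hat s$.
Together with \eqref{eq:Dz}, this proves (2).

In the second chart the same argument applies to $\gamma'^{-1}=h(t+z)^{-1}$, acting on $\CM$.
This operator is $R_s^{21}(-z)$. So the expansion of $\iota(v)$ is the flip of
\[
R_s^{21}(-z)\,\hat s=R_s^{21}(-z)\,R_s(z)^{-1}v=R(z)\,v .
\]
This proves (1).

Statement (1) passes to filtered unions. By Lemma \ref{lem:acyclic}, the complexes
$I_z\circledast J$ and $J\circledast I_z$ compute the two derived convolutions. Since $\iota$
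is natural, it is computed term by term. This proves (3).
\end{proof}

\begin{Cor}\label{cor:braid}
Suppose that $D\cap D'=\emptyset$. Then the value of the rational function $\check R(z)$ at
$z=0$ is a natural isomorphism of $Y$-modules $M\circledast N\to N\circledast M$. For modules
located at pairwise disjoint sets, these isomorphisms satisfy unitarity, the hexagon identities
and the Yang--Baxter equation.
\end{Cor}

\begin{proof}
Here $0\in\Sigma$. Consider a product, in any order, of modules located at pairwise disjoint
sets. It corresponds to the external product of their sheaves. This identification is
compatible with partial convolution, and hence with the associativity constraint of Theorem
\ref{thm:conv}(1). By Theorem \ref{thm:R}, each $\check R(0)$ becomes the identity of the
external product. So any two composites of such maps between the same two orderings are equal.
\end{proof}

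Applying the corollary to translates by complex numbers gives the same identities with spectral
parameters.

\subsection{Renormalized $r$-matrices}

Now let $D=D'=\{0\}$, so that $\delta(z)=z$. The derived fibres of $\CM_z*\CN$ and $\CN*\CM_z$ at
$z=0$ are $\CM*\CN$ and $\CN*\CM$. Cautis and Williams \cite{CW1} define the renormalized
$r$-matrix
\[
\mathbf r_{\CM,\CN}\colon\CM*\CN\to\CN*\CM
\]
as the leading coefficient of $\iota$; see also \cite[Section 5.2]{AN}. That is, one multiplies
$\iota$ by the least power of $z$ for which it extends to a morphism
$\CM_z*\CN\to\CN*\CM_z$, and then restricts to $z=0$.

\begin{Cor}\label{cor:ren}
\begin{enumerate}
\item For nonzero $\CM,\CN\in D^b\Coh^{G(\CO)}(\Gr^0_{G,\{0\}})$, the functor $\Gamma(U,-)$
takes $\mathbf r_{\CM,\CN}$ to the leading coefficient at $z=0$ of $\check R(z)$, acting on the
derived product of $M_z$ and $N$.
\item If $M$ and $N$ are finite-dimensional modules, then $\check R(z)$ acts on $M\otimes N$ as
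a polynomial in $z^{-1}$. The map $\mathbf r_{\CM,\CN}$ is the coefficient of the highest power
of $z^{-1}$ in this polynomial.
\end{enumerate}
\end{Cor}

\begin{proof}
The functor $\Gamma(U,-)$ is exact on equivariant sheaves over $B=\C[z]$. It is fully faithful
there by Step 2 of the proof of Theorem \ref{thm:class}, since Lemma \ref{lem:ext} holds over
$B$. It commutes with restriction to $z=0$. The map $\mathbf r_{\CM,\CN}$ is constructed from the
two complexes and $\iota$ alone. So (1) follows from Theorem \ref{thm:R}(3).

In (2) the convolution maps are finite, so there are no higher direct images. Every vector is
$k$-finite for all $k$. Hence $M_z\circledast N=(M\otimes N)[z]$, and likewise in the other
order. By Theorem \ref{thm:R}(1), $\check R(z)$ is a Laurent polynomial. By \eqref{eq:Rs}, it
has no positive powers of $z$. Now apply (1).
\end{proof}

Part (2) is Conjecture 1.6 of \cite{AN}. The longer form of the conjecture, in
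\cite[Section 5.2]{AN}, also asks that $\Delta_z$ correspond to a refinement of the
factorization product that admits the limit of colliding points. By Theorem \ref{thm:R}(2),
$\Delta_z$ is the expansion of the factorization product at $z=\infty$. The $\C[z]$-lattice
$M_z\circledast N$ provides the limit.

\begin{Exp}
Let $M=\C[W^\lambda]$. Let $N$ be the irreducible $G$-module of highest weight $\mu$, on which
$t\fg[t]$ acts by zero and $\C[\CW]$ acts through the counit. These are an 't Hooft line and a
Wilson line.

The factor $R_s^{21}(-z)$ acts trivially. So $R(z)$ is the matrix of $g(-z)$ in the
representation $N$, regarded as a function of $g\in W^\lambda$. It has a pole of order
$-\langle\lambda,w_0\mu\rangle$ at $z=0$. The renormalized $r$-matrix is multiplication by the
most singular coefficient of the loop $g$, followed by the flip.
\end{Exp}

\begin{Rem}\label{rem:spectator}
A sheaf on a non-neutral component of $\Gr_G$, such as a minuscule 't Hooft line, does not by
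itself give a $Y$-module. It does after adding a spectator line. Take its external product with
the structure sheaf of the closed orbit in the opposite component, placed at a point $a\neq0$.

Do this for $\CM$ and $\CN$, using two different points. Near $z=0$ the spectators meet nothing,
so the factorization isomorphism is $\iota_{\CM,\CN}\boxtimes\mathrm{id}$. By Theorem
\ref{thm:R}, the series $R(z)$ therefore determines the factorization isomorphisms, and hence the
renormalized $r$-matrices, on all components of $\Gr_G$.
\end{Rem}

\end{document}
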